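\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
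\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Capacity-Equivocation Region and Strong Converse for Gaussian MIMO Broadcast Channels with Common, Private and Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-user Gaussian multiple-input multiple-output (MIMO) broadcast channel with five messages: a common message, and both a private and a confidential message for each user. We determine its capacity region under strong secrecy, and show that it is also the capacity-equivocation region. The previously solved cases are three-dimensional faces of this five-dimensional region. We then determine the region for every error probability $\epsilon$ and all total variation leakages $\delta_1,\delta_2$. It is unchanged when $\epsilon+\delta_1+\delta_2<1$, this threshold is sharp, and the strong converse is exponential. For any number of users, we find the capacity region with common and confidential messages to within one bit per receive antenna.
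\end{abstract}

\section{Introduction}

We consider a Gaussian multiple-input multiple-output (MIMO) broadcast channel with two users. Both users decode a common message. In addition, each user decodes a private message, which needs no protection, and a confidential message, which must be hidden from the other user. We will see that this is equivalent to sending one individual message to each user and prescribing an arbitrary equivocation for it. The equivocation problem was posed for discrete channels by Xu, Cao and Chen~\cite{XCC}, and studied in terms of leakage rates by Goldfeld, Kramer and Permuter~\cite{GKP}. Both papers give inner and outer bounds.

For the Gaussian MIMO channel, the capacity region is known in four cases, each of which keeps three of the five messages. The first has no private messages. It was solved by Ekrem and Ulukus~\cite{EU} and by Liu, Liu, Poor and Shamai~\cite{LLPS13}, who extended~\cite{LLPS10} and showed that secret dirty-paper coding (S-DPC) is optimal with either encoding order. The second has no confidential messages. It was solved by Geng and Nair~\cite{GN}, who extended~\cite{WSS}. In the third, solved by Goldfeld and Permuter~\cite{GP}, one user has only a confidential message and the other only a private one. In the fourth, solved by Ekrem and Ulukus~\cite{EUeq}, one user has both types of message and the other decodes only the common message.

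Here, we find the region with all five messages, for arbitrary channel matrices. We also remove the requirement that the error probability and the leakages vanish, and find the region for all of their values. Strong converses are known for the scalar Gaussian broadcast channel~\cite{FT}, whose second-order behavior is studied in~\cite{Tan}, and in various forms for wiretap channels with a single message~\cite{HTW,TB,WU,BT}. The closest result is that of Hayashi, Tyagi and Watanabe~\cite{HTW}, who identified the threshold $\epsilon+\delta=1$ for the degraded wiretap channel. We are not aware of an earlier strong converse for any of the four cases above.

Our converses rest on a Gaussian matching lemma. It replaces the conditional mutual informations of an arbitrary code, at both receivers and for all subsets of the messages at once, by those of Gaussian inputs with nested covariance matrices. Statements of this kind for degraded channels go back to Bergmans~\cite{Bergmans}; see~\cite{EUcomp,WLSSV} for vector versions. Our proof rotates the input with an independent Gaussian vector. This device comes from the doubling argument of~\cite{GN} and the monotone path arguments of~\cite{XGLC,XC}. We use it to produce an admissible Newton step for the matching equations. The proof needs no channel enhancement, single-letterization or reduction to aligned channels.

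Finally, we consider any number of users, where each confidential message must be hidden from all the other users jointly. In this case we do not obtain the exact capacity region. We determine it to within one bit per receive antenna, and we show that the rectangular structure of the two-user region~\cite{LLPS10} already fails for three users.

\section{Channel Model and Main Results}

Over a block of $n$ channel uses, the channel is
\begin{align}
\bY_j=\bH_j\bX+\bN_j,\qquad j=1,2
\end{align}
where the input $\bX$ is a real $t\times n$ matrix, $\bH_j$ is an arbitrary $r_j\times t$ matrix, and the entries of $\bN_1,\bN_2$ are independent standard Gaussians. Any other positive definite noise covariance can be absorbed into $\bH_j$. For a given $\bS\succeq\bzero$, we require
\begin{align}
\bX\bX^\top\preceq n\bS\quad\text{almost surely}\label{hard}
\end{align}
Logarithms are natural, and $\jb=3-j$ denotes the other user.

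There are five independent uniform messages: the common message $W_0$, and for each user a private message $W_{pj}$ and a confidential message $W_{sj}$. We put $W_j=(W_{pj},W_{sj})$, and let $M_0,M_j,M_{sj}$ be the numbers of values of $W_0,W_j,W_{sj}$. The encoder may be stochastic. The rate vector of a code is
\begin{align}
\bR=(R_0,R_1,R_2,R_{s1},R_{s2})=\tfrac1n(\log M_0,\log M_1,\log M_2,\log M_{s1},\log M_{s2})
\end{align}
It lies in $\cP=\{\bR:R_0\ge0,\ 0\le R_{sj}\le R_j,\ j=1,2\}$. The error probability $\epsilon_n$ is the probability that some user $j$ fails to recover $(W_0,W_j)$. The leakages are the total variation distances
\begin{align}
\delta_{j,n}=\big\|\sP_{W_{sj},W_0,W_{\jb},\bY_{\jb}}-\sP_{W_{sj}}\times\sP_{W_0,W_{\jb},\bY_{\jb}}\big\|_{\rm TV}\in[0,1]\label{leak}
\end{align}
Let $\cC(\bS;\epsilon,\delta_1,\delta_2)$ be the set of limits of rate vectors of code sequences with $\limsup\epsilon_n\le\epsilon$ and $\limsup\delta_{j,n}\le\delta_j$. The capacity region is $\cC(\bS)=\cC(\bS;0,0,0)$.

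We use the notation
\begin{align}
f_j(\bK)&=\tfrac12\log|\bI+\bH_j\bK\bH_j^\top|,\qquad
c_0(\bK)=\min_{j=1,2}\,[f_j(\bS)-f_j(\bK)]\\
\sigma_{12}&=f_1(\bK)-f_1(\bK_2)+f_2(\bK_2)\\
\sigma_{21}&=f_2(\bK)-f_2(\bK_1)+f_1(\bK_1),\qquad \sigma=\min\{\sigma_{12},\sigma_{21}\}
\end{align}
Let $\cR(\bS)$ be the set of $\bR\in\mathbb{R}^5$ that satisfy
\begin{align}
R_0&\le c_0(\bK)\label{reg0}\\
R_0+R_1&\le c_0(\bK)+f_1(\bK)-f_1(\bK_2)\label{reg1}\\
R_0+R_2&\le c_0(\bK)+f_2(\bK)-f_2(\bK_1)\label{reg2}\\
R_0+R_1+R_2&\le c_0(\bK)+\sigma\label{reg3}\\
R_{s1}&\le\sigma-f_2(\bK)\label{reg4}\\
R_{s2}&\le\sigma-f_1(\bK)\label{reg5}
\end{align}
for some matrices with $\bzero\preceq\bK_j\preceq\bK\preceq\bS$, $j=1,2$. This set is closed, since the matrices range over a compact set.

\begin{Theo}\label{thm1}
The capacity region is
\begin{align}
\cC(\bS)=\cR(\bS)\cap\cP
\end{align}
Each of its points is achieved with $I(W_{sj};W_0,W_{\jb},\bY_{\jb})\to0$, $j=1,2$. The converse remains valid if (\ref{hard}) is relaxed to $E[\bX\bX^\top]\preceq n\bS$ and the secrecy requirements are relaxed to
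\begin{align}
\liminf_{n\to\infty}\tfrac1nH(W_j|\bY_{\jb})\ge R_{sj},\qquad j=1,2\label{equiv}
\end{align}
Hence $\cR(\bS)\cap\cP$ is also the capacity-equivocation region.
\end{Theo}

No convex hull is needed in Theorem~\ref{thm1}. The problem of~\cite{GKP}, with constraints $I(W_j;\bY_{\jb})\le nL_j+o(n)$, corresponds to $R_{sj}=[R_j-L_j]^+$. When $R_{sj}=R_j$ for both users, (\ref{reg0}), (\ref{reg4}) and (\ref{reg5}) with $\sigma_{12}$ in place of $\sigma$ describe the S-DPC region for one encoding order, and with $\sigma_{21}$ they describe the region for the other. Both regions are achievable by Section~\ref{sec:ach} and both contain the capacity region, so we recover the theorem of~\cite{EU}, including the invariance under the order. The faces $\{R_{s1}=R_{s2}=0\}$, $\{R_{s1}=R_1,R_{s2}=0\}$ and $\{R_2=0\}$ are the regions of~\cite{GN}, \cite{GP} and~\cite{EUeq}.

\subsection{Non-vanishing Error Probability and Leakage}

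For $J\subseteq\{1,2\}$, let $\cC_J(\bS)$ be the set of $\bR\in\cP$ that belong to $\cC(\bS)$ after $R_{sj}$ is replaced by $0$ for each $j\notin J$. This is the capacity region when only the users in $J$ ask for secrecy. Let $p=\max_j\tr(\bH_j\bS\bH_j^\top)$, and let $\mathbf{1}$ be the all-ones vector.

\begin{Theo}\label{thm2}
For all $\epsilon\in[0,1)$ and $\delta_1,\delta_2\in[0,1]$,
\begin{align}
\cC(\bS;\epsilon,\delta_1,\delta_2)=\bigcap_{J:\ \epsilon+\sum_{j\in J}\delta_j<1}\cC_J(\bS)\label{allregion}
\end{align}
Moreover, the rate vector of any code of length $n$ with $\kappa=1-\epsilon_n-\delta_{1,n}-\delta_{2,n}>0$ satisfies
\begin{align}
\bR-\left(\sqrt{\frac{32p\gamma}{n}}+\frac{4\gamma}{n}\right)\mathbf{1}\in\cR(\bS),\qquad\gamma=\log\frac4\kappa\label{finite}
\end{align}
\end{Theo}

Thus the region equals $\cC(\bS)$ whenever $\epsilon+\delta_1+\delta_2<1$. If the rates converge to a point outside $\cC(\bS)$, then (\ref{finite}) gives $\epsilon_n+\delta_{1,n}+\delta_{2,n}\ge1-e^{-an}$ for some $a>0$ and all large $n$. There is also an intermediate regime, with no counterpart for a single confidential message, in which the region is $\cC_{\{1\}}(\bS)\cap\cC_{\{2\}}(\bS)$. Section~\ref{sec:example} shows that this set can be strictly larger than $\cC(\bS)$.

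\subsection{Capacity Region under a Power Constraint}

\begin{Cor}
Under the constraint $\tr(\bX\bX^\top)\le nP$, Theorems~\ref{thm1} and~\ref{thm2} hold with $\cR(\bS)$ replaced by $\bigcup_{\tr\bS\le P}\cR(\bS)$ and $p$ replaced by $P\max_j\|\bH_j\|_{\rm op}^2$.
\end{Cor}
The proofs are the same. The union is closed, Lemma~\ref{lem:conv} below is applied with $\bS=\frac1nE[\bX\bX^\top]$, and the converse in Theorem~\ref{thm2} otherwise uses the input constraint only through $\|\bH_j\bX\|_F^2\le np$.

\section{Proof of Theorem~\ref{thm1}}

We will use the standard bound
\begin{align}
I(W;Z)\le\delta\log M+h_2(\delta),\qquad\delta=\|\sP_{W,Z}-\sP_W\times\sP_Z\|_{\rm TV}\label{cont}
\end{align}
for $W$ uniform on $M$ values, where $h_2$ is the binary entropy function. It follows by applying Fano's inequality to a maximal coupling for each value of $Z$, and averaging.

\subsection{Achievability}\label{sec:ach}

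Call a rate vector \emph{attained} if it can be approximated arbitrarily well by code sequences whose messages are bit strings and whose error probability and leakages decay exponentially. By (\ref{cont}) and a diagonal argument, an attained vector is achievable with vanishing mutual information leakage.

The attained vectors form a closed set, which is convex by time-sharing. Three further operations increase neither the error probability nor the leakages (\ref{leak}): relabeling a confidential bit as private, replacing a message bit by a random bit of the encoder, and relabeling a common bit as a private bit of one user. Hence any vector of $\cP$ dominated by an attained vector is attained, and rate may be moved from $R_0$ to $R_1$ or $R_2$.

We state the coding result for $m$ users, for use in Section~\ref{sec:many}. The subscript $-j$ denotes all users other than $j$, and it replaces $\jb$ in (\ref{leak}). The lemma is a strong secrecy version of the double binning scheme in~\cite{XCC}. In its statement, $X$ and $Y_j$ refer to a single channel use.

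\begin{Lem}\label{lem:code}
Let $U,V_1,\dots,V_m,X'$ be zero-mean and jointly Gaussian, with $U$ independent of the others and $I(V_j;V_{-j})<\infty$. Suppose that $X=U+X'$ has covariance at most $\bS$. Then the following rates are attained:
\begin{align}
R_0&=\min_jI(U;Y_j)\\
R_j&=\big[I(V_j;Y_j|U)-I(V_j;V_1,\dots,V_{j-1})\big]^+\\
R_{sj}&=\big[I(V_j;Y_j|U)-I(V_j;V_{-j},Y_{-j}|U)\big]^+
\end{align}
\end{Lem}
The proof is in Appendix~\ref{app:code}.

Let $\bR\in\cP$ satisfy (\ref{reg0})--(\ref{reg5}). Take independent Gaussian vectors $U,X_1,X_2$ with covariances $\bS-\bK$, $\bK-\bK_2$, $\bK_2$, and put $X'=X_1+X_2$. We use the dirty-paper choice~\cite{YC}
\begin{align}
V_1=X_1,\qquad V_2=X_2+\bB\bH_2X_1,\qquad\bB=\bK_2\bH_2^\top(\bI+\bH_2\bK_2\bH_2^\top)^{-1}
\end{align}
Here $I(V_1;V_2)<\infty$, because the range of $\bB$ lies in that of $\bK_2$. With $Y_2'=Y_2-\bH_2U$, the vector $V_2-\bB Y_2'=X_2-\bB(\bH_2X_2+N_2)$ is an MMSE estimation error, and it is independent of $(X_1,Y_2')$. Hence $V_1\to Y_2'\to V_2$ is a Markov chain, and
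\begin{align}
I(V_1;Y_1|U)&=f_1(\bK)-f_1(\bK_2),&I(V_1;V_2,Y_2|U)&=f_2(\bK)-f_2(\bK_2)\\
I(V_2;Y_2|U)&=I(V_1;V_2)+f_2(\bK_2),&I(V_2;V_1,Y_1|U)&=I(V_1;V_2)+f_1(\bK_2)
\end{align}
Lemma~\ref{lem:code} therefore attains
\begin{align}
\big(c_0(\bK),\ f_1(\bK)-f_1(\bK_2),\ f_2(\bK_2),\ \sigma_{12}-f_2(\bK),\ \sigma_{12}-f_1(\bK)\big)
\end{align}
where the last two entries are non-negative by (\ref{reg4})--(\ref{reg5}).

Move the spare common rate $c_0(\bK)-R_0$ to user 1, and call the resulting vector $\bR'$. It satisfies
\begin{align}
R_0'=R_0,\qquad R_1'\ge R_1,\qquad R_1'+R_2'\ge R_1+R_2,\qquad R_{sj}'\ge R_{sj}
\end{align}
by (\ref{reg1}) and (\ref{reg3})--(\ref{reg5}). Exchanging the users gives an attained vector $\bR''$ with the same properties, except that $R_2''\ge R_2$ replaces the second. If $R_2'\ge R_2$, then $\bR'$ dominates $\bR$. Otherwise, some point of the segment from $\bR'$ to $\bR''$ has rate exactly $R_2$ for user 2, and the bound on the sum shows that this point dominates $\bR$. Hence $\bR$ is attained.

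\subsection{Converse}

For a set $J$ of indices, write $W_J=(W_k)_{k\in J}$. Our main tool is the following matching lemma.

\begin{Lem}\label{lem:match}
Let $W_0,W_1,\dots,W_m$ be finite-valued and arbitrarily correlated with each other and with $\bX$. Suppose that $(W_0,\dots,W_m,\bX)$ is independent of the noises and $E[\bX\bX^\top]\preceq n\bS$. Then there are matrices $\bzero\preceq\bK_J\preceq\bS$ and numbers $\tau_J\ge0$, for $J\subseteq\{0,\dots,m\}$, such that $\bK_{J'}\preceq\bK_J$ whenever $J\subseteq J'$, and
\begin{align}
\tfrac1nI(\bX;\bY_j|W_J)=f_j(\bK_J)+\tau_J\qquad\text{for all }J\text{ and }j=1,2\label{match}
\end{align}
\end{Lem}
The proof is in Appendix~\ref{app:match}. It is essential that the same $\tau_J$ serves both receivers.

Put $d=f_1-f_2$. The next lemma will remove the effect of the encoder's randomness. It is a form of the generalized eigenvalue formula of~\cite{LLPS10}, and a proof is included in Appendix~\ref{app:eig}.

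\begin{Lem}\label{lem:eig}
For every $\bB\succeq\bzero$ there is a matrix $\bzero\preceq\bB'\preceq\bB$ such that $d(\bB')+d(\bL)\le d(\bB)$ for all $\bzero\preceq\bL\preceq\bB$.
\end{Lem}

We combine these lemmas in a form that does not assume independent messages. This generality will be needed for Theorem~\ref{thm2}.

\begin{Lem}\label{lem:conv}
Let $(W_0,W_1,W_2,\bX)$ be as in Lemma~\ref{lem:match}. Suppose that $\bR\in\mathbb{R}^5$ satisfies
\begin{align}
nR_0&\le I(W_0;\bY_j)\label{h0}\\
nR_j&\le I(W_j;\bY_j|W_J)\label{h1}\\
nR_{sj}&\le I(W_j;\bY_j|W_J)-I(W_j;\bY_{\jb}|W_J)\label{h2}
\end{align}
for $j=1,2$ and for both $J=\{0\}$ and $J=\{0,\jb\}$. Then $\bR\in\cR(\bS)$.
\end{Lem}

To prove this, take the matrices of Lemma~\ref{lem:match} and put $\bK=\bK_{\{0\}}$, $\bB=\bK_{\{0,1\}}$ and $\bL=\bK_{\{0,1,2\}}$, so that $\bL\preceq\bB\preceq\bK$. Denote the corresponding numbers by $\tau,\tau',\tau''$. We have $I(\bX;\bY_j)\le nf_j(\bS)$ and
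\begin{align}
I(W_k;\bY_j|W_J)=I(\bX;\bY_j|W_J)-I(\bX;\bY_j|W_{J\cup\{k\}})
\end{align}
Using $J=\{0\}$ for user 1 and $J=\{0,1\}$ for user 2, we get
\begin{align}
R_0&\le c_0(\bK)-\tau\\
R_1&\le f_1(\bK)-f_1(\bB)+\tau-\tau'\\
R_2&\le f_2(\bB)-f_2(\bL)+\tau'-\tau''\le f_2(\bB)+\tau'\\
R_{s1}&\le d(\bK)-d(\bB)\\
R_{s2}&\le d(\bL)-d(\bB)
\end{align}
Let $\bK_2$ be the matrix $\bB'$ of Lemma~\ref{lem:eig}. Then $f_1(\bK_2)\le f_1(\bB)$ and $d(\bK_2)\le d(\bB)-d(\bL)$. Applying that lemma to the zero matrix in place of $\bL$ also gives $d(\bK_2)\le d(\bB)$. Since $\sigma_{12}=f_1(\bK)-d(\bK_2)$, it follows that $R_0\le c_0(\bK)$ and
\begin{align}
R_0+R_1&\le c_0(\bK)+f_1(\bK)-f_1(\bK_2)\\
R_0+R_1+R_2&\le c_0(\bK)+f_1(\bK)-d(\bB)\le c_0(\bK)+\sigma_{12}\\
R_{s1}&\le d(\bK)-d(\bK_2)=\sigma_{12}-f_2(\bK)\\
R_{s2}&\le-d(\bK_2)=\sigma_{12}-f_1(\bK)
\end{align}
Now exchange the users, and use $\bK_{\{0,2\}}$ in place of $\bB$. This yields a matrix $\bK_1\preceq\bK$, with the same $\bK$, for which (\ref{reg2}) holds and (\ref{reg3})--(\ref{reg5}) hold with $\sigma_{21}$. Lemma~\ref{lem:conv} follows.

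To complete the converse, consider codes with $\epsilon_n\to0$ whose rates converge. By (\ref{cont}), vanishing leakages imply (\ref{equiv}), so it suffices to assume (\ref{equiv}). Fano's inequality and the independence of the messages give (\ref{h0})--(\ref{h1}) up to $o(n)$. The right-hand side of (\ref{h2}) equals
\begin{align}
H(W_j|W_J,\bY_{\jb})-H(W_j|W_J,\bY_j)&\ge H(W_j|\bY_{\jb})-H(W_J|\bY_{\jb})-H(W_j|\bY_j)\\
&\ge nR_{sj}-o(n)\label{fano}
\end{align}
where (\ref{fano}) uses (\ref{equiv}) and the fact that user $\jb$ decodes $W_J$. Thus $\bR-o(1)\mathbf{1}\in\cR(\bS)$ by Lemma~\ref{lem:conv}, and $\bR\in\cR(\bS)$ because this set is closed.

\section{Proof of Theorem~\ref{thm2}}

Call $J\subseteq\{1,2\}$ \emph{admissible} if $\epsilon+\sum_{j\in J}\delta_j<1$.

\subsection{Achievability}

As in the single-message case~\cite{HTW}, we mix several codes. Let $\bR\in\cC_J(\bS)$ for every admissible $J$. For each such $J$, Section~\ref{sec:ach} gives codes with vanishing error probability and with vanishing leakage for the users in $J$. After relabeling bits and discarding $o(n)$ of them, all these codes have the same five message sets, with rates tending to $\bR$.

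The encoder draws $\omega$ uniformly from $[0,1]$. If $\omega>1-\epsilon$, it sends $\bzero$. Otherwise it uses the code for the set $J(\omega)$ defined by
\begin{align}
1\in J(\omega)\iff\omega>\delta_1,\qquad 2\in J(\omega)\iff\omega<1-\epsilon-\delta_2
\end{align}
This set is always admissible. For example, if it contains both users, then $\delta_1<\omega<1-\epsilon-\delta_2$.

The encoder announces $J(\omega)$ in a two-bit header, sending each bit by $\lceil\sqrt n\,\rceil$ repetitions of $\pm\bx$. Here $\bx\bx^\top\preceq\bS$, and $\bH_j\bx\ne\bzero$ for each $j$ with $\bH_j\bS\neq\bzero$. If $\bH_j\bS=\bzero$, then (\ref{reg1})--(\ref{reg2}) force $R_0=R_j=0$, and we give user $j$ nothing to decode.

The error probability is at most $\epsilon+o(1)$. A code that does not protect user $j$ is used with probability at most $\delta_j$. Since $\omega$ is independent of the messages and total variation is convex, $\delta_{j,n}\le\delta_j+o(1)$.

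\subsection{Converse}

We first prove (\ref{finite}). The argument combines a change of measure~\cite{TW} with the transportation method of~\cite{Marton} and the regularity of Gaussian mixtures~\cite{PW}.

Let $\sP$ be the law of $(W_0,W_1,W_2,\bX,\bY_1,\bY_2)$. Let $\mathcal{E}$ be the event that both users decode correctly and
\begin{align}
\sP(W_{sj}|\bY_{\jb})\le e^\gamma/M_{sj},\qquad j=1,2\label{flat}
\end{align}
For each value of $\bY_{\jb}$, at most $e^{-\gamma}M_{sj}$ messages violate (\ref{flat}). A violation thus has probability at most $e^{-\gamma}$ under the product of the marginals, and at most $\delta_{j,n}+e^{-\gamma}$ under $\sP$. Hence $\sP(\mathcal{E})\ge\kappa-2e^{-\gamma}=\kappa/2$, and $\sQ=\sP(\cdot|\mathcal{E})$ satisfies $D(\sQ\|\sP)\le\gamma$.

Under $\sQ$, the pair $(W_0,W_j)$ is a function of $\bY_j$. Therefore, for $k\in\{0,j\}$ and $k\notin J$,
\begin{align}
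I_\sQ(W_k;\bY_j|W_J)=H_\sQ(W_k|W_J)\ge\log M_k-\gamma\label{q1}
\end{align}
because $\log M_k-H_\sQ(W_k|W_J)$ is a conditional divergence bounded by $D(\sQ\|\sP)$. Similarly, for $J=\{0\}$ and $J=\{0,\jb\}$,
\begin{align}
I_\sQ(W_j;\bY_j|W_J)-I_\sQ(W_j;\bY_{\jb}|W_J)&=H_\sQ(W_j|\bY_{\jb})\ge H_\sQ(W_{sj}|\bY_{\jb})\\
&\ge E_\sQ[-\log\sP(W_{sj}|\bY_{\jb})]-\gamma\label{q2a}\\
&\ge\log M_{sj}-2\gamma\label{q2}
\end{align}
where (\ref{q2a}) again bounds a conditional divergence by $D(\sQ\|\sP)$, and (\ref{q2}) uses (\ref{flat}).

The noise is not Gaussian under $\sQ$. Let $\sQ'$ be the law obtained by drawing the messages and $\bX$ according to $\sQ$ and passing $\bX$ through the true channel. The chain rule gives $D(\sQ\|\sQ')\le\gamma$. We claim that, for all $j,k,J$,
\begin{align}
\big|I_\sQ(W_k;\bY_j|W_J)-I_{\sQ'}(W_k;\bY_j|W_J)\big|\le\gamma+\sqrt{8np\gamma}\label{compare}
\end{align}
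To see this, let $q'$ denote output densities under $\sQ'$, and put
\begin{align}
F=\log\frac{q'(\bY_j|W_{J\cup\{k\}})}{q'(\bY_j|W_J)}
\end{align}
The gradient of $F$ in $\bY_j$ is a difference of two conditional means of $\bH_j\bX$. By (\ref{hard}), its norm is at most $2\sqrt{np}$. Let $\bar F$ be the conditional mean of $F$ under $\sQ'$ given the messages and $\bX$. Gaussian concentration gives $E_{\sQ'}e^{\lambda(F-\bar F)}\le e^{2np\lambda^2}$ for all real $\lambda$. Since $\bar F$ has the same law under $\sQ$ and $\sQ'$, the Donsker--Varadhan inequality yields
\begin{align}
|E_\sQ F-E_{\sQ'}F|\le\inf_{\lambda>0}\frac{\gamma+2np\lambda^2}{\lambda}=\sqrt{8np\gamma}
\end{align}
Finally, $E_{\sQ'}F=I_{\sQ'}(W_k;\bY_j|W_J)$, while
\begin{align}
E_\sQ F=I_\sQ(W_k;\bY_j|W_J)+D_J-D_{J\cup\{k\}}
\end{align}
where $D_J=D(\sQ_{W_J,\bY_j}\|\sQ'_{W_J,\bY_j})\in[0,\gamma]$. This proves (\ref{compare}).

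By (\ref{q1}), (\ref{q2}) and (\ref{compare}), conditions (\ref{h0})--(\ref{h2}) hold under $\sQ'$ once each left-hand side is reduced by $4\gamma+2\sqrt{8np\gamma}$. Lemma~\ref{lem:conv}, applied to $\sQ'$, gives (\ref{finite}).

Now let $\bR\in\cC(\bS;\epsilon,\delta_1,\delta_2)$, and let $J$ be admissible. For each $j\notin J$, regard all of $W_j$ as private. This sets $R_{sj}$ and $\delta_{j,n}$ to zero and changes nothing else. Then $\kappa$ stays bounded away from zero, and letting $n\to\infty$ in (\ref{finite}) gives $\bR\in\cC_J(\bS)$. This proves (\ref{allregion}).

\subsection{Sharpness of the Threshold}\label{sec:example}

Let $\bS=\bI_2$, $\bH_1=\diag(\sqrt3,1)$ and $\bH_2=\diag(1,\sqrt3)$. Consider the vector
\begin{align}
R_0=\tfrac12\log\tfrac{24}{7},\qquad R_1=R_2=R_{s1}=R_{s2}=\tfrac12\log\tfrac32
\end{align}
The matrices $\bK_1=\diag(\frac13,0)$, $\bK_2=\diag(0,\frac16)$ and $\bK=\bK_1+\bK_2$ show that it lies in $\cC_{\{1\}}(\bS)$. By symmetry it also lies in $\cC_{\{2\}}(\bS)$.

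On the other hand, put $\phi_a(\bK)=\frac12\log|\bI+a\bK|$. For any choice of the matrices, $\sigma\le\phi_3(\bK)$, because both outputs are degraded versions of $\sqrt3X+N$. Also $f_1+f_2\ge\phi_3+\phi_1$, by Hadamard's inequality applied to $\bI+2(\bI+\bK)^{-1}\bK$. Hence every point of $\cC(\bS)$ satisfies, for some $\bK$,
\begin{align}
2R_0+3(R_{s1}+R_{s2})\le\log8+2\phi_3(\bK)-4\phi_1(\bK)\le\log\tfrac{81}{8}
\end{align}
where the last step uses $(1+3k)/(1+k)^2\le9/8$ for each eigenvalue $k$ of $\bK$. For the vector above, the left-hand side is $\log\frac{81}{7}$. So the region for this channel is strictly larger than $\cC(\bS)$ as soon as $\epsilon+\delta_1+\delta_2\ge1$.

\section{Channels with More than Two Users}\label{sec:many}

Now let there be $m$ users with independent noises. All of them decode $W_0$. User $j$ also decodes a confidential message $W_j$, whose leakage to $(W_0,W_{-j},\bY_{-j})$ must vanish. For $m=2$, this is the model of~\cite{EU}. Let $f_{-j}$ and $f_{\rm all}$ be defined like $f_j$, using the stacked channel matrices of the users other than $j$ and of all users, respectively. Let $\nu_j={\rm rank}(\bH_j)\le r_j$.

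\begin{Theo}\label{thm3}
Every achievable $(R_0,R_1,\dots,R_m)$ satisfies, for some $\bzero\preceq\bK\preceq\bS$,
\begin{align}
R_0\le\min_j\,[f_j(\bS)-f_j(\bK)],\qquad R_j\le f_{\rm all}(\bK)-f_{-j}(\bK),\quad j=1,\dots,m\label{outer}
\end{align}
Conversely, if non-negative rates satisfy (\ref{outer}), then the common rate $R_0$ and the confidential rates $[R_j-\nu_j\log2]^+$ are simultaneously achievable.
\end{Theo}

The gap does not depend on $m$, on $\bS$ or on the channel gains. The outer bound uses the following degraded version of Lemma~\ref{lem:match}, which is closely related to results in~\cite{EUcomp,WLSSV} and is also proved in Appendix~\ref{app:match}.

\begin{Lem}\label{lem:deg}
Consider finitely many receivers with $\bH_\ell^\top\bH_\ell\preceq\bH_1^\top\bH_1$ for all $\ell$. If $(W_0,\bX)$ is as in Lemma~\ref{lem:match}, then there is a matrix $\bzero\preceq\bK\preceq\bS$ with $I(\bX;\bY_\ell|W_0)\ge nf_\ell(\bK)$ for all $\ell$, and with equality for $\ell=1$.
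\end{Lem}

Write $\bY=(\bY_1,\dots,\bY_m)$. Fano's inequality and (\ref{cont}) give
\begin{align}
nR_0&\le nf_j(\bS)-I(\bX;\bY_j|W_0)+o(n)\\
nR_j&\le I(W_j;\bY_j|W_0,\bY_{-j})+o(n)\le I(\bX;\bY|W_0)-I(\bX;\bY_{-j}|W_0)+o(n)
\end{align}
Apply Lemma~\ref{lem:deg} with $\bY$ as the first receiver, and with the $\bY_j$ and $\bY_{-j}$ as the others. This gives (\ref{outer}) up to $o(1)$, and compactness removes that term.

For achievability, use Lemma~\ref{lem:code} with $U$ and $X'$ of covariances $\bS-\bK$ and $\bK$. As in distributed decode-forward~\cite{LKK}, take $V_j=\bH_jX'+N_j'$, where the $N_j'$ are fresh standard Gaussian vectors. The common rate is the one in (\ref{outer}).

Let $\bM=\Cov(X'|U,Y_{-j})$, so that $f_{\rm all}(\bK)-f_{-j}(\bK)=\frac12\log|\bI+\bH_j\bM\bH_j^\top|$. Observing $V_{-j}$ as well doubles the precision of the observation of $X'$, so $\Cov(X'|U,V_{-j},Y_{-j})\succeq\bM/2$. Also $\bH_j\Cov(X'|U,Y_j)\bH_j^\top\preceq\bI$, and this matrix has rank at most $\nu_j$. The confidential rate is therefore at least
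\begin{align}
h(V_j|U,V_{-j},Y_{-j})-h(V_j|U,Y_j)&\ge\tfrac12\log|\bI+\tfrac12\bH_j\bM\bH_j^\top|-\tfrac{\nu_j}2\log2\\
&\ge f_{\rm all}(\bK)-f_{-j}(\bK)-\nu_j\log2
\end{align}
which proves Theorem~\ref{thm3}.

For two users and $R_0=0$, both users can operate at their individual secrecy capacities at once~\cite{LLPS10}. This is false for three users. Let $\bS=\bI_2$, and let $\bH_1,\bH_2,\bH_3$ be unit row vectors at mutual angles of $120^\circ$, so that $\sum_j\bH_j^\top\bH_j=\frac32\bI$. Any one user can achieve $\frac12\log\frac43$ by signaling along its own vector.

Let $\overline\bY$ and $\underline\bY$ be outputs with gain matrices $\bI$ and $\bI/\sqrt2$. Each $\bY_j$ can be simulated from $\overline\bY$, and $\underline\bY$ can be simulated from each $\bY_{-j}$ and from $\overline\bY$. So $W=(W_1,W_2,W_3)$ is decodable from $\overline\bY$, and $I(W;\underline\bY)=o(n)$ by the chain rule. Hence
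\begin{align}
n(R_1+R_2+R_3)\le I(\bX;\overline\bY)-I(\bX;\underline\bY)+o(n)\le n\log\tfrac43+o(n)
\end{align}
where the last step follows from Lemma~\ref{lem:deg}. This bound is only twice the single-user rate.

\section{Conclusions}

We found the capacity region of the two-user Gaussian MIMO broadcast channel with common, private and confidential messages, for all values of the error probability and the leakages. When these vanish, the optimal scheme sends a Gaussian common layer, which may carry private bits, and time-shares between the two dirty-paper encoding orders beneath it. The converses follow from a Gaussian matching lemma. For three or more users we obtained the region with common and confidential messages to within one bit per receive antenna, and the exact region remains open.

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

We follow the random binning method of~\cite{YAG}, which needs two standard facts. Let $(V^n,Z^n)$ be i.i.d., with $V$ finite-valued and $Z$ arbitrary. Let $F$ be the image of $V^n$ under a uniformly random map into bit strings of rate $\rho$. On average over the map:
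\begin{itemize}
\item If $\rho>H(V|Z)$, then $V^n$ can be recovered from $(F,Z^n)$ with exponentially small error probability (Slepian--Wolf coding).
\item If $\rho<H(V|Z)$, then $F$ is exponentially close in total variation to being uniform and independent of $Z^n$ (leftover hashing).
\end{itemize}
Both follow from the one-shot bounds and Chernoff's inequality for $-\log\sP(V^n|Z^n)$, which applies because $E[1/\sP(V|Z)]$ is finite.

If $R_0=0$, replace $U$ by $0$, and if $R_j=0$, replace $V_j$ by $0$. This lowers none of the rates. A variable so replaced carries no message and is not hashed below. Next multiply $X$ by a factor slightly less than one. The rates change arbitrarily little, and an i.i.d.\ block now violates (\ref{hard}) with exponentially small probability.

Now replace $U$ and the $V_j$ by finite quantizations, leaving $X$ and the outputs unchanged. The variable $U$ remains independent of $(V_1,\dots,V_m)$. The terms $I(U;Y_j)$ and $I(V_j;U,Y_j)$ converge to their original values as the quantization is refined, and the subtracted terms can only decrease. So it suffices to attain the stated rates for the quantized variables.

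Draw $n$ i.i.d.\ copies of all the variables, and fix a small $\eta>0$. Using independent random maps, hash $U^n$ to $(W_0,F_0)$ and $V_j^n$ to $(W_j,F_j)$. The rates of $F_0$ and $F_j$ are $\max_jH(U|Y_j)+\eta$ and $H(V_j|U,Y_j)+\eta$. The rates of $W_0$ and $W_j$ are $R_0-2\eta$ and $R_j-2\eta$, and $W_{sj}$ is a substring of $W_j$ of rate $[R_{sj}-2\eta]^+$. Write $W$ for the collection of messages and $F=(F_0,\dots,F_m)$. The following statements hold up to exponentially small errors.
\begin{enumerate}
\item User $j$ recovers $U^n$ and then $V_j^n$, and hence $(W_0,W_j)$, from $(F,\bY_j)$.
\item The pair $(W,F)$ is uniform. Indeed, $(W_0,F_0)$ has rate $H(U)-\eta$, and $(W_j,F_j)$ has rate $H(V_j|U,V_1,\dots,V_{j-1})-\eta$. Apply the second fact successively.
\item $W_{sj}$ is uniform and independent of $(F,W_0,W_{-j},\bY_{-j})$. Indeed, unless $W_{sj}$ is empty, $(W_{sj},F_j)$ has rate $H(V_j|U,V_{-j},Y_{-j})-\eta$, and $(U^n,V_{-j}^n)$ determines the hashes of the other variables.
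\end{enumerate}

Now take $(W,F)$ exactly uniform, and draw $\bX$ from its conditional law given $(W,F)$ in the model above. Send $\bzero$ instead if this law is undefined or if (\ref{hard}) is violated. By the second statement, the joint law of $(W,F,\bX)$ and the outputs changes by an exponentially small amount, so the first and third statements still hold. Each choice of the maps and of the value of $F$ defines a code with uniform messages. The average of $\epsilon_n+\sum_j\delta_{j,n}$ over these codes is exponentially small, so at least one of them is as required.

\section{Proofs of Lemmas~\ref{lem:match} and~\ref{lem:deg}}\label{app:match}

We may assume $\bS\succ\bzero$. Otherwise, unless $\bS=\bzero$, write $\bS=\bC\bC^\top$ with $\bC$ of full column rank. Then $\bX=\bC\bX'$ almost surely with $E[\bX'\bX'^\top]\preceq n\bI$, and we replace $\bH_j$ by $\bH_j\bC$.

For $\bzero\preceq\bK\preceq\bS$, define
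\begin{align}
\bA_j=\bH_j^\top\bH_j,\qquad\bT_j=\bI+\bK\bA_j,\qquad\bD_j=\bA_j\bT_j^{-1}=2\nabla f_j(\bK)
\end{align}
The matrix $\bD_j$ is symmetric and positive semi-definite, and
\begin{align}
\bD_1-\bD_2=\bT_1^{-\top}(\bA_1-\bA_2)\bT_2^{-1}\label{resolvent}
\end{align}
For a finite-valued $U$, with $(U,\bX)$ independent of the noises, put
\begin{align}
e_j(U,\bK)=\tfrac1nI(\bX;\bY_j|U)-f_j(\bK)
\end{align}
The first step is an exact linear representation of these discrepancies.

\begin{Lem}\label{lem:rot}
To each $(U,\bK)$ one can assign a symmetric matrix $\bOm=\bOm(U,\bK)$ with the following properties, where $\bOm^0$ is the matrix assigned when $\bH_2$ is replaced by $\bzero$.
\begin{enumerate}
\item[(a)] $\bOm\preceq\bOm^0$, and $e_j=\tr(\bD_j\bOm)+\tr(\bD_1(\bOm^0-\bOm))$ for $j=1,2$.
\item[(b)] If $\bK\bx=\bzero$, then $\bx^\top\bOm\bx\ge0$.
\item[(c)] If $(\bS-\bK)\bx=\bzero$, then $\bx^\top\bOm\bx\le0$.
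\item[(d)] If $U$ is a function of $U'$, $\bK'\preceq\bK$ and $(\bK-\bK')\bx=\bzero$, then $\bx^\top\bOm(U',\bK')\bx\le\bx^\top\bOm(U,\bK)\bx$.
\end{enumerate}
\end{Lem}

\subsection{Proof of Lemma~\ref{lem:rot}}

Let $\bG$ have i.i.d.\ $\mathcal{N}(\bzero,\bK)$ columns and be independent of everything else. For $\theta\in[0,\pi/2]$, put $c=\cos\theta$, $s=\sin\theta$ and
\begin{align}
\bX_+&=c\bX+s\bG,&\bZ_2&=\bH_2\bX_++\bN_2\\
\bX_-&=-s\bX+c\bG,&\bZ_1&=\bH_1\bX_-+\bN_1
\end{align}
A tilde denotes the error of the conditional mean estimate given $(U,\bZ_1,\bZ_2)$. Write $\langle\bL,\bM\rangle=\frac1nE[\bL\bM^\top]$ and $\bE_\pm=\langle\tilde\bX_\pm,\tilde\bX_\pm\rangle$, and define
\begin{align}
\bOm_\theta=-\bT_2\langle\tilde\bX_+,\tilde\bX_-\rangle\bT_1^\top,\qquad\bOm=\int_0^{\pi/2}\bOm_\theta\,d\theta
\end{align}
The integrand is bounded, since second moments are finite.

We first derive two other expressions for $\bOm_\theta$. Let $\bT=s^2\bT_2+c^2\bT_1$. Given $(U,\bX,\bZ_1,\bZ_2)$, the columns of $\bG$ are independent Gaussian vectors with covariance $\bT^{-1}\bK$. The conditional mean of $\bG$ is
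\begin{align}
\bT^{-1}\bK\big[s\bH_2^\top(\bZ_2-c\bH_2\bX)+c\bH_1^\top(\bZ_1+s\bH_1\bX)\big]
\end{align}
Let $\bXi$ be $\bG$ minus this mean. Then $\bT\tilde\bG=cs(\bT_1-\bT_2)\tilde\bX+\bT\bXi$, which is the same as
\begin{align}
s\bT_2\tilde\bX_++c\bT_1\tilde\bX_-=\bT\bXi\label{stein}
\end{align}
Moreover, $\langle\bXi,\tilde\bX\rangle=\bzero$ and $\langle\bT\bXi,\tilde\bG\rangle=\bK$. Correlating (\ref{stein}) with $\bT_2\tilde\bX_+$ and with $\bT_1\tilde\bX_-$ gives, for $0<\theta<\pi/2$,
\begin{align}
\bOm_\theta^\top&=\tan\theta\,\big(\bT_2\bE_+\bT_2^\top-\bK\bT_2^\top\big)\label{plus}\\
\bOm_\theta&=\cot\theta\,\big(\bT_1\bE_-\bT_1^\top-\bK\bT_1^\top\big)\label{minus}
\end{align}
Since $\bK\bT_j^\top=\bK+\bK\bA_j\bK$ is symmetric, so is $\bOm_\theta$.

To prove (a), let $\psi(\theta)=\frac1nI(\bX,\bG;\bZ_1,\bZ_2|U)$. Its endpoint values give $\psi(\pi/2)-\psi(0)=e_1-e_2$. We use the following result of Palomar and Verd\'u~\cite{PV}: if a vector $\xi$ has finite second moments and $N$ is an independent standard Gaussian vector, then the gradient of $I(\xi;\bM\xi+N)$ in $\bM$ is $\bM\bE$, where $\bE$ is the MMSE matrix of $\xi$. Since $d\bX_+/d\theta=\bX_-$ and $d\bX_-/d\theta=-\bX_+$, this gives
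\begin{align}
\psi'(\theta)=\tr\big[(\bA_2-\bA_1)\langle\tilde\bX_+,\tilde\bX_-\rangle\big]=\tr\big[(\bD_1-\bD_2)\bOm_\theta\big]
\end{align}
where the second equality follows from (\ref{resolvent}). The derivative is bounded, so integration gives
\begin{align}
e_1-e_2=\tr[(\bD_1-\bD_2)\bOm],\qquad e_1=\tr(\bD_1\bOm^0)
\end{align}
The second identity is the first one for $\bH_2=\bzero$. Replacing $\bH_2$ by $\bzero$ removes an observation, so it can only increase $\bE_-$. By (\ref{minus}), $\bOm^0\succeq\bOm$, and (a) follows.

For the other properties, put $\by=\bT_2^\top\bx=\bx+\bA_2\bK\bx$. By (\ref{plus}),
\begin{align}
\bx^\top\bOm_\theta\bx=\tan\theta\,\big(\by^\top\bE_+\by-\by^\top\bK\bx\big)\label{quad}
\end{align}
This proves (b) at once. For (c), estimate $\by^\top\bX_+$ by $\bx^\top\bK\bH_2^\top\bZ_2$. The error is $\bx^\top\bX_+-\bx^\top\bK\bH_2^\top\bN_2$, and $\langle\bX_+,\bX_+\rangle\preceq c^2\bS+s^2\bK\preceq\bS$. Hence
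\begin{align}
\by^\top\bE_+\by\le\bx^\top\bS\bx+\bx^\top\bK\bA_2\bK\bx=\by^\top\bK\bx
\end{align}
For (d), note that $\by$ and $\bK\bx$ are the same for $\bK$ and $\bK'$. Write $\bG=\bG'+\bG''$ with independent summands of column covariances $\bK'$ and $\bK-\bK'$. Revealing $U'$ and $\bG''$ turns the estimation problem for $(U,\bK)$ into the one for $(U',\bK')$, and it can only decrease $\bE_+$. Now (d) follows from (\ref{quad}).

\subsection{Proof of Lemma~\ref{lem:match}}

Consider the residuals and their sum of squares,
\begin{align}
w_{J,j}=e_j(W_J,\bK_J)-\tau_J,\qquad\Phi=\sum_{J,j}w_{J,j}^2
\end{align}
Minimize $\Phi$ over all $\tau_J\ge0$ and all matrices satisfying
\begin{align}
\bK_J\succeq\bzero,\qquad\bS-\bK_J\succeq\bzero,\qquad\bK_J-\bK_{J'}\succeq\bzero\quad(J\subsetneq J')\label{cons}
\end{align}
The minimum is attained, because the matrices range over a compact set and $\Phi\to\infty$ as any $\tau_J\to\infty$. We show that it is zero.

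At a minimizer, let $\bOm_J=\bOm(W_J,\bK_J)$. By Lemma~\ref{lem:rot}(a), there are numbers $\hat\tau_J\ge0$ such that
\begin{align}
w_{J,j}=\tr\big(2\nabla f_j(\bK_J)\,\bOm_J\big)+\hat\tau_J-\tau_J,\qquad j=1,2\label{newton}
\end{align}
The matrices $\bK_J^\circ=\bS/(|J|+2)$ satisfy (\ref{cons}) strictly. Fix $\eta>0$, and consider the path
\begin{align}
\bK_J(h)=\bK_J+h\big[2\bOm_J+\eta(\bK_J^\circ-\bK_J)\big],\qquad\tau_J(h)=\tau_J+h(\hat\tau_J-\tau_J)
\end{align}
Along this path, each matrix in (\ref{cons}) has the form $\bM+h\bL$ with $\bM\succeq\bzero$. By Lemma~\ref{lem:rot}(b)--(d) and the strict feasibility of $(\bK_J^\circ)$, we have $\bx^\top\bL\bx>0$ for every non-zero $\bx\in\ker\bM$. By Finsler's lemma, this implies $\bM+h\bL\succ\bzero$ for all small $h>0$. Also $\tau_J(h)\ge0$ for $0\le h\le1$. So the path is feasible for small $h\ge0$.

By (\ref{newton}), the derivative of $w_{J,j}$ at $h=0$ is $-w_{J,j}+O(\eta)$. The derivative of $\Phi$ is therefore $-2\Phi+O(\eta)$, and it must be non-negative at a minimizer. Letting $\eta\to0$ gives $\Phi=0$, which is (\ref{match}).

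\subsection{Proof of Lemma~\ref{lem:deg}}

Apply Lemma~\ref{lem:rot} with $U=W_0$ to each pair $(\bH_1,\bH_\ell)$, and call the resulting matrix $\bOm^\ell$. The matrix $\bOm^0$ is common to all pairs and satisfies (b) and (c). Part (a) can be written as
\begin{align}
e_\ell=\tr(\bD_\ell\bOm^0)+\hat\tau_\ell,\qquad\hat\tau_\ell=\tr\big[(\bD_1-\bD_\ell)(\bOm^0-\bOm^\ell)\big]
\end{align}
The map $\bA\mapsto\bA(\bI+\bK\bA)^{-1}$ is monotone, since it equals $(\bA^{-1}+\bK)^{-1}$ for invertible $\bA$. Hence $\bD_\ell\preceq\bD_1$, so $\hat\tau_\ell\ge0$, and clearly $\hat\tau_1=0$. Now minimize $\sum_\ell(e_\ell-\tau_\ell)^2$ over $\bzero\preceq\bK\preceq\bS$ and $\tau_\ell\ge0$, with $\tau_1=0$. The preceding argument, with $\bOm^0$ in place of $\bOm_J$, shows that the minimum is zero.

\section{Proof of Lemma~\ref{lem:eig}}\label{app:eig}

Let $\bM_j=\bI+\bB^{1/2}\bH_j^\top\bH_j\bB^{1/2}$, and let $\lambda_1,\dots,\lambda_t$ be the generalized eigenvalues of $(\bM_1,\bM_2)$. Then $e^{2d(\bB)}=\prod_i\lambda_i$. The matrices $\bzero\preceq\bL\preceq\bB$ are exactly those of the form $\bB^{1/2}\bT\bB^{1/2}$ with $\bzero\preceq\bT\preceq\bI$. For such a matrix,
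\begin{align}
e^{2f_j(\bL)}=\big|\bC^\top\diag(\bM_j,\bI)\,\bC\big|,\qquad\bC=\begin{bmatrix}\bT^{1/2}\\(\bI-\bT)^{1/2}\end{bmatrix}
\end{align}
and $\bC$ has rank $t$. The pair $(\diag(\bM_1,\bI),\diag(\bM_2,\bI))$ has the generalized eigenvalues $\lambda_1,\dots,\lambda_t$, together with $t$ ones. By Cauchy interlacing, $e^{2d(\bL)}$ is at most the product of the $t$ largest of them, which is $\prod_{\lambda_i>1}\lambda_i$.

Now let $\bT$ be the orthogonal projection onto the span of the generalized eigenvectors with $\lambda_i<1$, and put $\bB'=\bB^{1/2}\bT\bB^{1/2}$. Then $e^{2d(\bB')}$ is the ratio of the determinants of the forms $\bM_1$ and $\bM_2$ restricted to that span, which is $\prod_{\lambda_i<1}\lambda_i$. Multiplying the two products gives $d(\bB')+d(\bL)\le d(\bB)$.

\end{document}
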